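\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newenvironment{recalled}[1]
  {\par\medskip\noindent\textbf{Theorem~\ref{#1}.}\itshape}{\par\medskip}

\newcommand{\had}{\operatorname{had}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cP}{\mathcal P}
\newcommand{\cS}{\mathcal S}
\newcommand{\cX}{\mathcal X}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\title{Graphs Excluding a Biclique as an Induced Minor\\ Are Almost Minor-Free}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In search of an induced version of the Graph Minor Structure theorem of Robertson and Seymour [JCTB '03], we show that for every $t$ there is an integer $m := m(t)$ such that every $n$-vertex graph with no $K_{t,t}$ induced minor becomes $K_m$-minor-free after contracting disjoint connected sets, each contained in a ball of radius $4+\log n$.
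Up to a logarithmic distortion of distances, these graphs thus have the structure of minor-free graphs.
No assumption is made on the degrees or on the clique number.
When the clique number is bounded, we further show that the graph itself has no clique minor of order more than $2^{O(\sqrt{\log n \log\log n})}$, which is tight up to the factor $\sqrt{\log\log n}$ in the exponent.
This extends results of Chudnovsky et al.\ on graphs that exclude both a biclique and a grid as induced minors.
\end{abstract}

\section{Introduction}\label{sec:intro}

The Graph Minor Structure theorem~\cite{RS03} describes the graphs that exclude a fixed minor: they are clique-sums of graphs almost embeddable in a surface of bounded genus.
Much of what is known on minor-closed classes rests on this description.
Is there anything similar for graphs excluding an \emph{induced} minor?

Such graphs need not be minor-free, as cliques show.
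Bounding the clique number does not help.
The \emph{layered wheels} of Sintiari and Trotignon~\cite{ST21} are triangle-free and exclude a biclique and a grid as induced minors~\cite{CHKTW24}, yet they have arbitrarily large clique minors.
Their vertices of high degree are essential, since by Korhonen's theorem~\cite{Korhonen23} their induced subgraphs of bounded degree have bounded treewidth.
This is why Bonnet~\cite{Bonnet24}, looking for sparse induced subgraphs of large treewidth, bounds the average degree and not the maximum degree.

What form could a structure theorem take?
One candidate was that graphs excluding an induced minor are region intersection graphs over a minor-free class.
Bonnet and Hickingbotham~\cite{BH25} refuted it.
Another comes from the work of Georgakopoulos and Papasoglu~\cite{GP23}: these graphs should be \emph{quasi-isometric} to minor-free graphs, that is, have the same distances up to a bounded distortion.
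The more general conjecture for fat minors is false~\cite{DHIM24}, even in its weak form~\cite{AD25}.
To our knowledge, the case of induced minors is open.
It holds for string graphs, as shown by Davies~\cite{Davies25} and by Chang et al.~\cite{CCTZ25}, whose proofs start from a representation in the plane.
Chudnovsky, Codsi, E~S, and Lokshtanov~\cite{CCEL26} obtain an approximate version for graphs excluding both a biclique and a grid as induced minors: a tree-decomposition whose bags are covered by polylogarithmically many balls of logarithmic radius.

In this paper we exclude only a biclique.
Every minor-free class excludes some $K_{t,t}$ as an induced minor, so a description of these graphs has to account for surfaces, vortices, and apices, as well as for all chordal graphs and for the layered wheels.
We show that all the phenomena absent from minor-free graphs disappear after contracting sets of logarithmic diameter.

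A \emph{connected partition} of $G$ is a partition $\cP$ of $V(G)$ into connected sets, and $G/\cP$ is obtained by contracting each part to a vertex.
The partition has \emph{weak radius} at most $r$ if each part lies in a ball of radius $r$ of $G$.
Our main result is the following; Theorem~\ref{thm:detailed} gives a more general form.

\begin{theorem}\label{thm:main}
For every natural number $t$, there is an integer $m := m(t)$ such that every $n$-vertex graph $G$ with no $K_{t,t}$ induced minor has a connected partition $\cP$ of weak radius at most $4+\log n$ such that $G/\cP$ has no $K_m$ minor.
\end{theorem}

If $\cP$ has weak radius at most $r$ and the parts of $u$ and $v$ are at distance $k$ in $G/\cP$, then $u$ and $v$ are at distance between $k$ and $(2r+1)k+2r$ in $G$.
Hence $G$ is quasi-isometric, with distortion $O(\log n)$, to one of its own induced minors, to which the Graph Minor Structure theorem applies with parameters depending on $t$ only.

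The first step is to understand what a clique minor looks like when large cliques are also forbidden.
Let $\cS_t$ be the class of graphs with no $K_{t,t}$ induced minor and no $K_t$ subgraph.
A vertex \emph{sees} a set if it belongs to the set or has a neighbor in it.
The \emph{load} of a family of disjoint vertex sets is the largest number of members seen by a single vertex of their union.

\begin{theorem}\label{thm:load}
For every natural number $t$, there is an integer $a := a(t)$ such that the following holds for every integer $C \ge 2$.
If a graph of $\cS_t$ has a minor model of $K_m$ of load at most $C$, then $m < C^a$.
\end{theorem}

In other words, in \emph{every} clique minor, some vertex sees polynomially many branch sets.
The fact that the excluded graph is a biclique matters here.
Grids with both diagonals in each square have maximum degree~8 and arbitrarily large clique minors, and, being string graphs, they exclude the 1-subdivision of $K_5$ as an induced minor.

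Before outlining the proofs, we record what Theorem~\ref{thm:main} gives when a grid is also excluded.
The number of balls in the theorem of~\cite{CCEL26} drops from polylogarithmic to constant.

\begin{corollary}\label{cor:tw}
For all natural numbers $t$ and $k$, there is an integer $w$ such that every $n$-vertex graph with neither $K_{t,t}$ nor the $k \times k$ grid as an induced minor has a tree-decomposition in which each bag is covered by $w$ balls of radius $4+\log n$.
\end{corollary}
\begin{proof}
Let $\cP$ be given by Theorem~\ref{thm:main}.
The graph $G/\cP$ has no $K_m$ minor and no $k\times k$ grid induced minor.
By a theorem of Fomin, Golovach, and Thilikos~\cite{FGT11}, the treewidth of such a graph is bounded in terms of $m$ and $k$.
In an optimal tree-decomposition of $G/\cP$, replace each vertex by the corresponding part.
\end{proof}

We prove Theorem~\ref{thm:load} by contradiction.
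In a huge clique model of small load, we greedily grow many pairwise non-adjacent connected sets, stopping each one as soon as it is adjacent to enough branch sets.
The rest of the model provides each pair of these sets with its own large bundle of connecting paths.
We reroute each bundle, within its own vertices, into many pairwise non-adjacent paths.
We make no attempt to control the edges between different bundles.
The absence of a $K_{t,t}$ induced minor does it for us: most paths of one bundle are non-adjacent to most paths of another.
A random selection then yields a $K_{t,t}$ induced minor after all.

The difficulty in rerouting is that a small load does not bound the degrees.
A vertex may have many neighbors on a single path, and rerouting may spread those neighbors over many paths.
We first remove such vertices of high degree by shortcutting the paths along a degeneracy ordering.
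We then use Korhonen's sparsification by contraction~\cite{Korhonen23}, in the version with star forests introduced in~\cite{BHKM23} and applied to disjoint paths in~\cite{CCEL26}.

By Theorem~\ref{thm:load}, contracting a connected partition of bounded load in a graph of $\cS_t$ yields a minor-free graph.
As in~\cite{Bonnet24}, we invoke a theorem of Dvo\v{r}\'ak~\cite{Dvorak18} to get that $\cS_t$ has bounded expansion.
We show that graphs of bounded expansion have connected partitions of bounded load and logarithmic radius.
A coloring theorem from~\cite{CCEL26} finally reduces the general case to $\cS_t$.
This gives the following trade-off.

\begin{theorem}\label{thm:detailed}
For every natural number $t$, there is an integer $a' := a'(t)$ such that, for every integer $c \ge 2$, every $n$-vertex graph $G$ with no $K_{t,t}$ induced minor has a connected partition $\cP$ of weak radius at most $4+9\log_c n$ such that $G/\cP$ has no clique minor of order $c^{a'}$.
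\end{theorem}

With a further argument, we can also make the radius an absolute constant and keep the clique minors subpolynomial.
The \emph{Hadwiger number} $\had(G)$ is the largest $m$ such that $K_m$ is a minor of $G$.

\begin{theorem}\label{thm:subpoly}
Every graph of $\cS_t$ on $n \ge 4$ vertices has Hadwiger number $2^{O_t(\sqrt{\log n\log\log n})}$.
Every graph $G$ on $n \ge 4$ vertices with no $K_{t,t}$ induced minor has a connected partition $\cP$ of weak radius at most $4$ such that $\had(G/\cP) \le 2^{O_t(\sqrt{\log n\log\log n})}$.
\end{theorem}

When a grid is excluded as an induced minor, treewidth is at most polynomial in the Hadwiger number~\cite{Campbell24}.
Theorem~\ref{thm:subpoly} thus generalizes the result of Chudnovsky, Codsi, Fischer, and Lokshtanov~\cite{CCFL25} that graphs of $\cS_t$ with no large grid induced minor have subpolynomial treewidth.
Some of those graphs have treewidth $2^{\Omega(\sqrt{\log n})}$~\cite{LW26}, hence Hadwiger number $2^{\Omega(\sqrt{\log n})}$.
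So, for large $t$, the first bound of Theorem~\ref{thm:subpoly} is tight up to the factor $\sqrt{\log\log n}$ in the exponent.

Finally, both parameters are constant for the graphs of $\cS_t$ that avoid a fixed induced tree.

\begin{theorem}\label{thm:tree}
For every natural number $t$ and every tree $T$ of radius $r \ge 1$, there is an integer $m$ such that every graph $G \in \cS_t$ with no induced copy of $T$ has a connected partition $\cP$ of weak radius at most $r-1$ such that $G/\cP$ has no $K_m$ minor.
\end{theorem}

Table~\ref{tbl:summary} collects our bounds.

\begin{table}[h!]
\centering
\begin{tabular}{lccl}
\toprule
additional assumption & weak radius of $\cP$ & $\had(G/\cP)$ & \\
\midrule
none & $4+\log n$ & $O(1)$ & Theorem~\ref{thm:main}\\
none & $O(\log n/\log\log n)$ & $\log^{O(1)} n$ & Theorem~\ref{thm:detailed}\\
none & $4$ & $2^{O(\sqrt{\log n\log\log n})}$ & Theorem~\ref{thm:subpoly}\\
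no $K_t$ & $0$ & $2^{O(\sqrt{\log n\log\log n})}$ & Theorem~\ref{thm:subpoly}\\
no $K_t$, no induced $T$ & $O(1)$ & $O(1)$ & Theorem~\ref{thm:tree}\\
none & $O(1)$? & $O(1)$? & open\\
\bottomrule
\end{tabular}
\caption{Connected partitions $\cP$ of an $n$-vertex graph $G$ with no $K_{t,t}$ induced minor.
The integer $t$ and the tree $T$ are fixed.}
\label{tbl:summary}
\end{table}

We do not settle the quasi-isometry problem itself: our distortion is logarithmic, and our excluded graph is a biclique.
The logarithm in Theorem~\ref{thm:main} has a single source, the height of the trees in Lemma~\ref{lem:partition}.
Can it be replaced by a function of $t$?

\section{Preliminaries}\label{sec:prelim}

Graphs are finite and simple, logarithms are in base 2 unless a base is given, and $[k] := \{1,\dots,k\}$.
All our theorems become stronger as $t$ grows, so we assume throughout that $t \ge 3$.

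\subsection{Adjacency, paths, minors, induced minors}

We write $N(X)$ and $N[X]$ for the open and closed neighborhoods of a vertex or vertex set $X$, and $G[X]$ for the subgraph induced by $X$.
The set $X$ is \emph{connected} if $G[X]$ is, and its \emph{radius} is that of $G[X]$.
Two disjoint sets are \emph{adjacent} if some edge joins them, and \emph{anticomplete} otherwise.
We identify a path with its vertex set.
An \emph{$A$--$B$ path} starts in $A$ and ends in $B$; it may consist of one vertex.

A \emph{$K_m$-model} is a family of $m$ pairwise disjoint and pairwise adjacent connected sets, its \emph{branch sets}.
The \emph{adjacency graph} of a family $\cX$ of disjoint connected sets has vertex set $\cX$, and an edge between any two adjacent sets.
The \emph{induced minors} of $G$ are the adjacency graphs of such families in $G$.
An induced minor of an induced minor of $G$ is an induced minor of $G$.

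\subsection{Vertex orderings}

Given a linear order on $V(G)$, we speak of \emph{higher} and \emph{lower} vertices.
For a vertex $u$, let $R(u)$ consist of $u$ and of every vertex higher than $u$ that is adjacent to $u$ or to a lower neighbor of $u$.
The order is a \emph{$d$-order} if $|R(u)| \le d$ for every $u$.
The least such $d$ is known as the strong 2-coloring number of $G$.
In a $d$-order, every vertex has fewer than $d$ higher neighbors, so the graph is $d$-colorable.
A $d$-order of $G$ restricts to a $d$-order of each induced subgraph.

Dvo\v{r}\'ak~\cite{Dvorak18} proved that excluding a clique, a biclique, and all subdivisions of a fixed graph as induced subgraphs defines a class of bounded expansion.
Zhu~\cite{Zhu09} proved that classes of bounded expansion have bounded strong 2-coloring number.
A subdivision of $K_{t,t}$ has $K_{t,t}$ as an induced minor, so we get the following.

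\begin{theorem}[\cite{Dvorak18,Zhu09}]\label{thm:order}
For every $t$, there is an integer $d := d(t)$ such that every graph of $\cS_t$ has a $d$-order.
\end{theorem}

\subsection{Other known results}

\begin{theorem}[\cite{CCEL26}]\label{thm:coloring}
For every $t$, there is an integer $s$ such that the vertices of every graph $G$ with no $K_{t,t}$ induced minor can be colored with $s$ colors so that each monochromatic connected component lies in a ball of radius $4$ of $G$.
\end{theorem}

\begin{theorem}[\cite{GKL23,HNST24}]\label{thm:menger}
For all $\Delta$ and $k$, there is an integer $\gamma(\Delta,k)$ such that every graph of maximum degree at most $\Delta$ with $\gamma(\Delta,k)$ disjoint $A$--$B$ paths has $k$ pairwise anticomplete $A$--$B$ paths.
\end{theorem}

\begin{theorem}[\cite{KST54}]\label{thm:kst}
For all $t$ and $\delta>0$, and all sufficiently large $N$, every bipartite graph with $N$ vertices on each side and no $K_{t,t}$ subgraph has at most $\delta N^2$ edges.
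\end{theorem}

The next two results are only needed for Theorem~\ref{thm:subpoly}.
A \emph{balanced separator} of a $p$-vertex graph is a set of vertices whose removal leaves components with at most $2p/3$ vertices each.

\begin{theorem}[\cite{Kostochka84,Thomason84}]\label{thm:kt}
Every graph of Hadwiger number at most $m$ has degeneracy and chromatic number $O(m\sqrt{\log(m+1)})$.
\end{theorem}

\begin{theorem}[\cite{KL24}]\label{thm:sep}
For every graph $H$, every graph with at most $e$ edges, where $e \ge 2$, and no $H$ induced minor has a balanced separator of size $O_H(\sqrt e\log e)$.
\end{theorem}

\section{Preparatory lemmas: anticomplete paths from paths of small load}\label{sec:paths}

In this section we extend Theorem~\ref{thm:menger} from small degree to small load, with a polynomial dependence.
We first turn a bound on the load into a bound on the degrees.

\begin{lemma}\label{lem:shortcut}
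Let $G$ be a graph with a $d$-order, and $\cP$ be a family of $K$ disjoint $A$--$B$ paths of load at most $C$.
Then there is a set $U$ of vertices of these paths such that $G[U]$ has maximum degree at most $2C+d$ and contains at least $K/C$ disjoint $A$--$B$ paths.
\end{lemma}
\begin{proof}
For each $P \in \cP$ we maintain an $A$--$B$ path $Q_P$, initially equal to $P$.
These paths will not remain disjoint.
We call their union the \emph{support}.

We process the vertices of $\bigcup\cP$ from the highest to the lowest.
If a vertex $v$ is not in the support when its turn comes, we do nothing.
Otherwise we modify every $Q_P$ that contains at least three lower neighbors of $v$.
Let $x$ and $y$ be the first and last vertices of $Q_P$ in $N[v]$.
We replace the subpath from $x$ to $y$ by $xvy$, or by the edge $xy$ if $v \in \{x,y\}$.
The result is a path with the same ends that contains at most two neighbors of $v$.

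The only vertex added to a path during this turn is $v$, which was in the support.
Thus the support never grows.
Moreover, during the turn of $v$, each vertex of $Q_P \setminus P$ is $v$ or higher than $v$.
So every lower neighbor of $v$ on $Q_P$ belongs to $P$, and $Q_P$ contains such a neighbor only if $v$ sees $P$.

Let $U$ be the final support, and $v \in U$.
Then $v$ was in the support at its turn.
Right after that turn, at most $C$ of the paths $Q_P$ contained a lower neighbor of $v$, and each contained at most two.
Hence $v$ has at most $2C$ lower neighbors in $U$, and degree at most $2C+d$ in $G[U]$.

Finally, a vertex is only ever added to $Q_P$ if it sees $P$.
Each vertex thus lies on at most $C$ of the final paths $Q_P$, and at least $K/C$ vertices are needed to meet them all.
We conclude by Menger's theorem.
\end{proof}

The next lemma makes the degree independent of $C$.
Its argument is that of~\cite{Korhonen23,BHKM23,CCEL26}.

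\begin{lemma}\label{lem:stars}
Let $G$ be a graph with a $d$-order, maximum degree at most $\Delta$, and $K$ disjoint $A$--$B$ paths.
Then some induced subgraph of $G$ has maximum degree at most $4d$ and at least $K/(\Delta+1)^{2d}$ disjoint $A$--$B$ paths.
\end{lemma}
\begin{proof}
At each vertex, give distinct labels from $[d]$ to the edges going to higher neighbors.
Each label class is a forest, and each forest is the union of two star forests.
Thus $E(G)$ is covered by $2d$ star forests.

Let $S$ be the edge set of one of them, and $G'$ be an induced subgraph of $G$ with $K'$ disjoint $A$--$B$ paths.
We find an induced subgraph $G''$ of $G'$ with at least $K'/(\Delta+1)$ disjoint $A$--$B$ paths, in which each vertex is incident with at most two edges of $S$.
Doing so for the $2d$ star forests in turn proves the lemma.

Call \emph{stars} the vertex sets of the components of $(V(G'),S \cap E(G'))$.
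They form a connected partition of $G'$ into sets of size at most $\Delta+1$.
So at least $K'/(\Delta+1)$ stars are needed to meet all the $A$--$B$ paths of $G'$.
Apply Menger's theorem after contracting every star.
We obtain at least $K'/(\Delta+1)$ disjoint connected sets, each a union of stars and each meeting both $A$ and $B$.
Take an induced $A$--$B$ path in each of them, and let $G''$ be induced by the union of these paths.
An edge of $S \cap E(G'')$ lies within a star, so both its ends are on the same path.
That path is induced, so it uses this edge.
Hence each vertex is incident with at most two such edges.
\end{proof}

\begin{lemma}\label{lem:paths}
For all $d$ and $k$, there is an integer $a_0$ such that the following holds for every integer $C \ge 2$.
In a graph with a $d$-order, the union of any $C^{a_0}$ disjoint $A$--$B$ paths of load at most $C$ contains $k$ pairwise anticomplete $A$--$B$ paths.
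\end{lemma}
\begin{proof}
Choose $a_0$ such that $C^{a_0} \ge \gamma(4d,k)\cdot C\,(2C+d+1)^{2d}$ for all $C \ge 2$.
Apply Lemma~\ref{lem:shortcut}, then Lemma~\ref{lem:stars} with $\Delta := 2C+d$, then Theorem~\ref{thm:menger}.
All the graphs involved are induced subgraphs, so the final paths are anticomplete in the original graph.
\end{proof}

\section{Finding a vertex that sees many branch sets}\label{sec:load}

\begin{recalled}{thm:load}
For every natural number $t$, there is an integer $a := a(t)$ such that the following holds for every integer $C \ge 2$.
If a graph of $\cS_t$ has a minor model of $K_m$ of load at most $C$, then $m < C^a$.
\end{recalled}
\begin{proof}
Let $\delta := 1/(8t^4)$, and let $N \ge 2t$ satisfy Theorem~\ref{thm:kst} for $t$ and $\delta$.
Let $d$ be given by Theorem~\ref{thm:order}, and $a_0$ by Lemma~\ref{lem:paths} with $k := N$.
Set $K := C^{a_0}$, and choose $a$, independent of $C$, such that $C^a \ge N(NK+C)$.
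Suppose that $G \in \cS_t$ has a $K_m$-model of load at most $C$ with $m \ge C^a$.
We build a $K_{t,t}$ induced minor.

\medskip\noindent\emph{Anticomplete sets.}
We define connected sets $A_1,\dots,A_N$ and families $\cB_1,\dots,\cB_N$ of branch sets.
Initially every branch set is \emph{available}.
At step $i$, pick an available branch set $B_i$.
Let $A_i$ be an inclusion-wise minimal connected subset of $B_i$ that is adjacent to at least $NK$ other available branch sets.
Let $\cB_i$ consist of \emph{all} the available branch sets, other than $B_i$, that are adjacent to $A_i$.
We then make $B_i$ and the members of $\cB_i$ unavailable.

Removing a suitable vertex from $A_i$ leaves a connected or empty set.
By minimality that set is adjacent to fewer than $NK$ members of $\cB_i$, and the removed vertex sees at most $C$ of them.
So $|\cB_i| < NK+C$, and each step makes at most $NK+C$ branch sets unavailable.
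In particular, at least $NK+C$ branch sets are available when a step begins.
They are pairwise adjacent, so $A_i$ does exist.

A branch set that is still available after step $i$ is anticomplete to $A_i$.
Therefore the members of $\cA := \{A_1,\dots,A_N\}$ are pairwise anticomplete.
The families $\cB_1,\dots,\cB_N$ are pairwise disjoint, and contain none of $B_1,\dots,B_N$.

\medskip\noindent\emph{Bundles of paths.}
To each pair $\{i,j\} \subseteq [N]$, allocate $K$ members of $\cB_i$ and $K$ members of $\cB_j$, so that no branch set is allocated twice.
Match the former with the latter.
The union of two matched branch sets is connected, so it contains an $N(A_i)$--$N(A_j)$ path.
This gives $K$ disjoint paths for the pair $\{i,j\}$.
Their load is at most $C$, because each branch set meets at most one of them.
By Lemma~\ref{lem:paths}, their union contains a family $\cP_{\{i,j\}}$ of $N$ pairwise anticomplete paths, each adjacent to both $A_i$ and $A_j$.

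Consider two distinct families among $\cA$ and the $\cP_{\{i,j\}}$.
Each consists of $N$ pairwise anticomplete connected sets, and their unions are disjoint.
A $K_{t,t}$ subgraph in the bipartite adjacency graph between them would thus be an induced minor of $G$.
By the choice of $N$,
\begin{equation}\label{eq:sparse}
\text{there are at most $\delta N^2$ adjacent pairs between any two of these families.}
\end{equation}

\medskip\noindent\emph{Random selection.}
Choose a sequence $i_1,\dots,i_t,j_1,\dots,j_t$ of distinct elements of $[N]$ uniformly at random.
Then, independently for all $p,q \in [t]$, choose a uniformly random path $P_{p,q} \in \cP_{\{i_p,j_q\}}$.

By~\eqref{eq:sparse}, two distinct paths $P_{p,q}$ and $P_{p',q'}$ are adjacent with probability at most $\delta$.
Now fix $p,q$, and let $\ell$ be a term of the sequence other than $i_p$ and $j_q$.
Given $i_p$ and $j_q$, the index $\ell$ is uniform among $N-2$ values and independent of $P_{p,q}$.
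By~\eqref{eq:sparse}, $P_{p,q}$ is adjacent to $A_\ell$ with probability at most $\delta N^2/(N(N-2)) \le 2\delta$.
The probability that at least one of these adjacencies occurs is at most $t^4\delta+2t^3\cdot 2\delta<1$.

Fix an outcome in which none occurs.
The $t$ sets $A_{i_p} \cup P_{p,1}\cup\dots\cup P_{p,t}$ are connected and pairwise anticomplete, and so are the $t$ sets $A_{j_q}$.
Each set of the first kind is disjoint from and adjacent to each set of the second kind.
Hence $K_{t,t}$ is an induced minor of $G$, a contradiction.
\end{proof}

By sampling branch sets, we get a bound that is almost linear in $m$.

\begin{lemma}\label{lem:sampling}
Let $n \ge 4$ and $q := 2(\lfloor\log n\rfloor+1)^a$, with $a$ as in Theorem~\ref{thm:load}.
In a graph of $\cS_t$ with at most $n$ vertices, every $K_m$-model has load at least $m/q$.
\end{lemma}
\begin{proof}
Let $C := \lfloor\log n\rfloor+1$, and suppose that the load $\ell$ is less than $m/q$.
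As $\ell \ge 1$, we have $m>q=2C^a$.
Choose $C^a$ distinct branch sets uniformly at random.
A given vertex of the model sees at least $C$ of them with probability at most
\[
\binom{C^a}{C}\Bigl(\frac{\ell}{m}\Bigr)^{C} \le \Bigl(\frac{C^a\ell}{m}\Bigr)^{C} < 2^{-C} < \frac1n .
\]
So some choice is a clique model with $C^a$ branch sets and load at most $C$, contradicting Theorem~\ref{thm:load}.
\end{proof}

\section{Connected partitions of small load and small radius}\label{sec:partition}

Partitions into sets of small diameter such that each small ball meets few parts are known as \emph{sparse partitions}; see for instance~\cite{Filtser24}.
We need the parts to be connected, and the number of parts met by a neighborhood to be constant.

Given a linear order on $V(G)$, we define a rooted spanning forest $F$ of $G$, the \emph{upward forest}.
A vertex with no higher neighbor is a root.
The parent of any other vertex is its highest neighbor.
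(The same rule is used to find dominating sets in sparse graphs~\cite{Dvorak13}.)
For an integer $c \ge 2$, the \emph{$c$-rank} $\rho_c(v)$ is the largest height of a complete $c$-ary subtree of $F$ that is rooted at $v$ and consists of $v$ and descendants of $v$.
A single vertex has height~0.
This is a $c$-ary variant of the Horton--Strahler number.
Since a complete $c$-ary tree of height $r$ has $c^r$ leaves,
\begin{equation}\label{eq:rank}
\rho_c(v) \le \log_c|V(G)| \quad\text{for every vertex $v$.}
\end{equation}

\begin{lemma}\label{lem:partition}
Let $G$ be a graph with a $d$-order, and $c \ge 2$ be an integer.
Then $G$ has a connected partition of load at most $cd$ in which every part has radius at most $\max_v \rho_c(v)$.
\end{lemma}
\begin{proof}
Call a child $x$ of $v$ \emph{detached} if $\rho_c(x) \ge \rho_c(v)$.
Each vertex $v$ has at most $c-1$ detached children, since $c$ of them would give a complete $c$-ary tree of height $\rho_c(v)+1$ rooted at $v$.
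Delete from $F$ the edge between every detached child and its parent, and let $\cP$ be the partition into the vertex sets of the resulting trees.
In each tree the $c$-rank strictly decreases from parent to child, which gives the bound on the radius.

Let $u$ be a vertex, and $x \in N[u]$.
If $x$ is not lower than $u$, then $x \in R(u)$.
If $x$ is lower than $u$, then the parent of $x$ is $u$ or is higher than $u$, and in both cases it belongs to $R(u)$.
So the part of $x$ contains a vertex of $R(u)$ or a detached child of a vertex of $R(u)$.
There are at most $|R(u)|+(c-1)|R(u)| \le cd$ such parts.
\end{proof}

Vertices of large rank only occur in the presence of large induced trees.

\begin{lemma}\label{lem:tree}
Let $T$ be a tree of radius $r$, let $G$ be a graph with a $d$-order, and let $c>d\,|V(T)|^2$.
If some vertex has $c$-rank at least $r$, then $T$ is an induced subgraph of $G$.
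\end{lemma}
\begin{proof}
Let $F'$ be a complete $c$-ary subtree of height $r$ of the upward forest, as in the definition of the rank.
A vertex of $F'$ is adjacent in $G$ to none of its ancestors except its parent, because the other ancestors are higher than its highest neighbor.

Root $T$ at a center, and define a random map $\varphi\colon V(T)\to V(F')$ from the top down.
The root goes to the root.
Every other vertex goes to an independent, uniformly random child of the image of its parent.
If one vertex of $T$ is a proper ancestor of another, their images are distinct, and they are adjacent exactly when the two vertices are.

Now let $x,y \in V(T)$, neither being an ancestor of the other.
Fix the images of all vertices except $y$ and its descendants.
This determines $\varphi(x)$, while $\varphi(y)$ is still uniform among $c$ vertices.
Hence $\varphi(y) \in R(\varphi(x))$ with probability at most $d/c$.
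By the choice of $c$, there is a map $\varphi$ for which this happens for no such ordered pair $(x,y)$.
Of two equal or adjacent vertices, one lies in the set $R(\cdot)$ of the other.
So $\varphi$ is an isomorphism onto an induced subgraph of $G$.
\end{proof}

\section{Splitting a clique minor into many slightly smaller ones}\label{sec:split}

This section is only used for Theorem~\ref{thm:subpoly}.
Throughout, $d := d(t)$ is given by Theorem~\ref{thm:order}.
We start by bounding the adjacencies between single vertices and connected sets.

\begin{lemma}\label{lem:charge}
Let $G \in \cS_t$ and $Y \subseteq V(G)$.
Let $\cX$ be a family of disjoint connected subsets of $V(G)\setminus Y$ whose adjacency graph is $k$-colorable.
Then each adjacent pair $(y,X) \in Y\times\cX$ can be assigned to $y$ or to $X$, so that each $y$ receives at most $dk$ pairs and each $X$ at most $d^2$.
In particular there are at most $dk|Y|+d^2|\cX|$ such pairs.
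\end{lemma}
\begin{proof}
Partition $Y$ into $d$ independent sets, and $\cX$ into $k$ families of pairwise anticomplete sets.
One of the independent sets and one of the families together form a bipartite induced minor of $G$.
As $t \ge 3$, this graph is in $\cS_t$, so it has a $d$-order.
Assign each of its edges to its lower end.
Each $y$ takes part in $k$ of these bipartite graphs, and each $X$ in $d$ of them.
\end{proof}

Suppose that a few vertices each have neighbors in many disjoint connected sets, and that a typical such set is adjacent to many more than $d^2$ of these vertices.
Lemma~\ref{lem:charge} then forces the adjacency graph of the sets to have large chromatic number, hence a large clique minor.
Lemma~\ref{lem:sampling} supplies vertices of this kind, and Theorem~\ref{thm:sep} will let us cut the resulting configuration into many small ones.

\begin{lemma}\label{lem:split}
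For every $t$, there is an integer $b \ge 1$ such that the following holds for every $n \ge 4$.
If $G\in\cS_t$ has at most $n$ vertices and $m := \had(G)$, then $G$ has at least $m/\log^b n$ disjoint vertex sets, each inducing a graph of Hadwiger number at least $m/\log^b n$.
\end{lemma}
\begin{proof}
In this proof, $\widetilde O$ and $\widetilde\Omega$ hide powers of $\log n$ whose exponents depend on $t$ only.
Let $q$ be as in Lemma~\ref{lem:sampling}, and $z := \lfloor m/(4q)\rfloor$.
We may assume that
\begin{equation}\label{eq:z}
z^2 \ge 8d^2m,
\end{equation}
since otherwise $m=\widetilde O(1)$ and the single set $V(G)$ suffices.
Thus $z \ge 2$ and $z=\widetilde\Omega(m)$.
By Theorem~\ref{thm:kt}, there is an integer $\chi=\widetilde O(m)$ that bounds the degeneracy and the chromatic number of every minor of $G$.

\medskip\noindent\emph{Hubs and spokes.}
Fix a $K_m$-model.
We choose $z$ vertices, called \emph{hubs}, one after the other.
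At each step, the branch sets containing no earlier hub form a clique model with at least $m/2$ branch sets.
By Lemma~\ref{lem:sampling}, some vertex of this model sees at least $m/(2q) \ge 2z$ of them, and we take it as the next hub.

Discard the $z$ branch sets that contain hubs.
Each hub has neighbors in at least $z$ of the other branch sets.
For each hub, select $z$ edges joining it to $z$ distinct such branch sets, and call them \emph{spokes}.
There are $z^2$ spokes, and at most $z$ of them end in any one branch set.
In each branch set receiving a spoke, take a minimal tree containing the ends of all these spokes.
Let $F$ be the forest formed by these trees.
It has at most $m$ components, and each of its leaves is the end of a spoke.

\medskip\noindent\emph{A weighted induced minor.}
Call \emph{nodes} the hubs, the other ends of the spokes, and the vertices of degree at least~3 in $F$.
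Call \emph{segments} the components of $F$ minus the nodes; these are paths.
The \emph{weight} of a node is the number of spokes and edges of $F$ incident with it.
The weight of a segment is~2.

All weights lie between 1 and $z$.
Indeed, at a node of $F$, the incident edges of $F$ and the incident spokes lead to distinct spokes of the same tree.
A tree of $F$ receiving $w$ spokes has fewer than $2w$ nodes, and suppressing its segments leaves a tree with fewer than $2w$ edges.
So its nodes weigh at most $5w$ in total, and its segments at most $4w$.
The hubs weigh $z^2$, hence the total weight is at most $10z^2$.

Let $J$ be the adjacency graph, in $G$, of the nodes and segments.
Let $J^*$ be obtained from $J$ by replacing each vertex of weight $w$ by a clique of $w$ \emph{copies}, with all edges between the copies of two adjacent vertices.
Then $J^*$ has at most $10z^2$ vertices.

We claim that $J^*$ has an orientation of maximum outdegree $\widetilde O(m)$.
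Orient the edges of $J$ between two nodes from lower to higher in a $d$-order of $G$.
Orient those between two segments with outdegree at most $\chi$.
For those between a node and a segment, apply Lemma~\ref{lem:charge} with $k := \chi$, and orient each edge away from the end it is assigned to.
A node now points to at most $d$ nodes and $d\chi$ segments.
A segment points to at most $d^2$ nodes and $\chi$ segments.
Nodes weigh at most $z \le m$ and segments weigh~2, so each out-neighborhood has weight $\widetilde O(m)$.
Lifting this orientation to $J^*$, and orienting each clique of copies arbitrarily, proves the claim.

Next, $J^*$ does not contain the 1-subdivision of $K_{t,t}$ as an induced minor.
Suppose it does, and project the connected sets of the model to $J$.
The projections are connected.
Since copies of a vertex are adjacent, anticomplete sets have anticomplete projections.
Let $X,X'$ be the projections for the two ends of an edge of $K_{t,t}$, and $X''$ the projection for the vertex subdividing it.
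Replace $X''$ by the interior of a shortest $X$--$X'$ path in the connected graph $J[X\cup X''\cup X']$.
This is a nonempty connected subset of $X''$, disjoint from and adjacent to both $X$ and $X'$.
After doing so for all edges, we have the 1-subdivision of $K_{t,t}$ as an induced minor of $J$.
So $K_{t,t}$ is an induced minor of $G$, a contradiction.

\medskip\noindent\emph{Cutting into small components.}
Each $p$-vertex induced subgraph of $J^*$ has $\widetilde O(mp)$ edges.
By Theorem~\ref{thm:sep}, it has a balanced separator of size at most $\sigma\sqrt p$, for some $\sigma=\widetilde O(\sqrt m)$ with $\sigma \ge 1$.
Let $p_0 := (960\,d^2\sigma)^2=\widetilde O(m)$.
Starting from $J^*$, as long as some component has $p>p_0$ vertices, delete such a separator from it, and charge $\sigma/\sqrt p$ to each of its $p$ vertices.
The sizes of the successive components containing a vertex shrink by a factor of at least $3/2$.
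So each vertex is charged at most $6\sigma/\sqrt{p_0}$ in total, and at most $z^2/(16d^2)$ vertices are deleted.

Let $S$ be the set of vertices of $J$ that had at least half of their copies deleted, and let $w(S)$ be its total weight.
Then $w(S) \le z^2/(8d^2)$.
The surviving copies of a component of $J-S$ form a connected set, so every component of $J-S$ has weight at most $2p_0$.

Delete the nodes and segments of $S$ from $F$, and call \emph{pieces} the components of what remains.
There are at most $m+w(S)$ pieces.
Say that a spoke \emph{survives} if neither of its ends is in $S$.
At least $z^2-w(S) \ge 7z^2/8$ spokes survive.
Each piece and each surviving spoke lies within one component of $J-S$.

\medskip\noindent\emph{Many components have a large clique minor.}
For a component $D$ of $J-S$, let $y_D$, $x_D$, and $e_D$ be its numbers of hubs, pieces, and surviving spokes.
Let $k_D$ be the chromatic number of the adjacency graph of its pieces.
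The spokes at a hub go to distinct branch sets, so distinct surviving spokes give distinct adjacent pairs of a hub and a piece.
By Lemma~\ref{lem:charge},
\[
e_D \le d\,k_D\,y_D+d^2x_D .
\]
Call $D$ \emph{rich} if $k_D \ge z/(4d)$.
There are $z$ hubs overall.
So, using~\eqref{eq:z}, the components that are not rich contain at most
\[
\frac z4\cdot z+d^2\bigl(m+w(S)\bigr) \le \frac{z^2}{4}+\frac{z^2}{8}+\frac{z^2}{8}=\frac{z^2}{2}
\]
surviving spokes.
The rich components thus contain at least $z^2/4$ of them.
Every spoke contributes to the weight of its hub, so $e_D \le 2p_0$ for every $D$.
There are therefore at least $z^2/(8p_0)=\widetilde\Omega(m)$ rich components.

They correspond to disjoint vertex sets of $G$.
Each of these sets induces a graph with a minor of chromatic number at least $z/(4d)$.
By Theorem~\ref{thm:kt}, its Hadwiger number is $\widetilde\Omega(m)$.
\end{proof}

\section{Wrapping up}\label{sec:wrap}

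We first state the reduction to bounded clique number, which is due to~\cite{CCEL26}.

\begin{lemma}\label{lem:reduction}
For every $t$, there is an integer $t'$ such that every graph $G$ with no $K_{t,t}$ induced minor has a connected partition $\cP_0$ of weak radius at most $4$ with $G/\cP_0 \in \cS_{t'}$.
\end{lemma}
\begin{proof}
Let $\cP_0$ consist of the monochromatic components given by Theorem~\ref{thm:coloring}.
Then $G/\cP_0$ is an $s$-colorable induced minor of $G$, so we may take $t' := \max(t,s+1)$.
\end{proof}

We now prove Theorem~\ref{thm:detailed}.
Theorem~\ref{thm:main} is its case $c=2^9$.

\begin{recalled}{thm:detailed}
For every natural number $t$, there is an integer $a' := a'(t)$ such that, for every integer $c \ge 2$, every $n$-vertex graph $G$ with no $K_{t,t}$ induced minor has a connected partition $\cP$ of weak radius at most $4+9\log_c n$ such that $G/\cP$ has no clique minor of order $c^{a'}$.
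\end{recalled}
\begin{proof}
Let $G_0 := G/\cP_0 \in \cS_{t'}$ be given by Lemma~\ref{lem:reduction}.
Let $d := d(t')$ and $a := a(t')$ be given by Theorems~\ref{thm:order} and~\ref{thm:load}.
By Lemma~\ref{lem:partition} and~\eqref{eq:rank}, $G_0$ has a connected partition $\cP_1$ of load at most $cd$ whose parts have radius at most $\log_c n$.
Let $\cP$ be the connected partition of $G$ obtained by replacing each vertex of $G_0$ by the corresponding part of $\cP_0$.
Then $G/\cP=G_0/\cP_1$.

Consider a part of $\cP_1$.
Its center is a part of $\cP_0$, which lies in a ball of radius~4 of $G$.
Any two vertices in the same part of $\cP_0$ are at distance at most~8 in $G$.
So each step away from the center in $G_0$ increases the radius needed by at most~9, and $\cP$ has weak radius at most $4+9\log_c n$.

A $K_m$-model in $G_0/\cP_1$ gives a $K_m$-model in $G_0$ whose branch sets are unions of parts of $\cP_1$.
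A vertex of $G_0$ sees at most $cd$ parts, hence at most $cd$ of these branch sets.
By Theorem~\ref{thm:load}, $m<(cd)^a \le c^{a'}$, where $a' := a(1+\lceil\log d\rceil)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:subpoly}]
Let $G \in \cS_t$ have at most $n$ vertices, and $m := \had(G)$.
Let $\lambda := \log^b n$, with $b$ as in Lemma~\ref{lem:split}.
If $m<\lambda^2$ the first statement holds, so assume that $j := \lfloor\log m/(2\log\lambda)\rfloor \ge 1$.

Set $G_0 := G$.
For $0 \le i<j$, apply Lemma~\ref{lem:split} to $G_i$, with the same $n$, and let $G_{i+1}$ be induced by a smallest one of the sets obtained.
By induction $\had(G_i) \ge m/\lambda^i$.
So each step produces at least $m/\lambda^{j} \ge \sqrt m$ disjoint sets, and $|V(G_{i+1})| \le |V(G_i)|/\sqrt m$.
As $G_j$ is nonempty,
\[
\log n \ge \frac j2\log m \ge \frac{\log^2 m}{8\log\lambda}.
\]
Hence $\log m \le \sqrt{8b\log n\log\log n}$, which proves the first statement.
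The second follows by applying the first to the graph $G/\cP_0$ of Lemma~\ref{lem:reduction}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:tree}]
Take a $d$-order of $G$ with $d := d(t)$, and let $c := d\,|V(T)|^2+1$.
By Lemma~\ref{lem:tree}, every vertex has $c$-rank at most $r-1$.
Lemma~\ref{lem:partition} gives a connected partition $\cP$ of load at most $cd$ whose parts have radius at most $r-1$.
As in the proof of Theorem~\ref{thm:detailed}, Theorem~\ref{thm:load} yields $\had(G/\cP)<(cd)^{a(t)}$.
\end{proof}

\end{document}
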